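\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tW}{\widetilde W}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
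\newcommand{\Rhom}{R\mathcal{H}om}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ob}{\operatorname{Ob}}

\title[Equivariant derived category with integral coefficients]
{Equivariant derived category of a complete symmetric variety with
integral and modular coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a complex semi-simple adjoint group and $X$ a smooth complete
symmetric variety with open orbit $G/H$. Guillermou proved that the
equivariant derived category of $X$ with complex coefficients is equivalent
to the category of perfect dg-modules over the extension algebra of the
intersection cohomology complexes. We prove this over $\Z[1/\nu]$, where
$\nu$ is the product of $2$ and the odd torsion primes of $H^0$. Over a field
of odd characteristic $p$, the equivalence exists if and only if $p$ is not a
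torsion prime of $H^0$. In particular $p$ may be small compared with the rank
and may divide the order of the Weyl group. In characteristic $2$ the
equivalence fails as soon as one stabiliser is disconnected.
\end{abstract}
\maketitle

\section{Introduction}
This paper determines the odd characteristics in which the equivariant
derived category of a smooth complete symmetric variety is described by its
extension algebra. Let $\sigma$ be an involution of a complex semi-simple
group $G$ of adjoint type, and put $H=G^\sigma$. Let $X$ be a smooth complete
embedding of $G/H$ which dominates the canonical compactification
\cite{DP83,DP85}. It has finitely many orbits and their closures are smooth.
The group of components $\tau_\cO$ of the stabiliser of a point of an orbit
$\cO$ is an elementary abelian $2$-group.

Let $\kk$ be a commutative Noetherian ring of finite global dimension, and
$\D^b_{G,c}(X;\kk)$ the bounded constructible equivariant derived category of
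sheaves of $\kk$-modules \cite{BL94}. If $2$ is invertible in $\kk$, a pair
$\alpha=(\cO,\chi)$, with $\chi:\tau_\cO\to\{\pm1\}$ a character, defines a
local system of rank one on $\cO$. Its intersection cohomology complex is,
after a shift, a sheaf $L_\alpha$. We allow $2$ to be non-invertible only
when $\kk$ is a field or all $\tau_\cO$ are trivial, and then we keep only the
trivial characters. Thus, over any field, the $L_\alpha$ are the simple
equivariant perverse sheaves up to shift. We put
$$
\textstyle L=\bigoplus_\alpha L_\alpha,\qquad \E=\Ext^\cdot(L,L),\qquad
\E_\alpha=\Ext^\cdot(L,L_\alpha),
$$
and give $\E$ the zero differential. Let $\D_\E\langle\E_\alpha\rangle$ be
the thick subcategory generated by the $\E_\alpha$ in the derived category of
$\E$-dg-modules. We say that $X$ is \emph{formal over $\kk$} if there is an
equivalence of triangulated categories
$$
\D^b_{G,c}(X;\kk)\simeq\D_\E\langle\E_\alpha\rangle
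$$
which sends each $L_\alpha$ to $\E_\alpha$. Guillermou's theorem \cite{Gu05}
is that $X$ is formal over $\C$.

A prime $p$ is a torsion prime of a connected Lie group if the integral
cohomology of the group has $p$-torsion. Let $\nu$ be the product of $2$ and
the odd torsion primes of the identity component $H^0$.

\begin{theorem}\label{thm}
{\rm(i)} If $\nu$ is invertible in $\kk$, then the dg-algebra $\RHom(L,L)$ is
formal, and $X$ is formal over $\kk$.

{\rm(ii)} If $\kk$ is a field of odd characteristic $p$, then $X$ is formal
over $\kk$ if and only if $p$ is not a torsion prime of $H^0$.

{\rm(iii)} If $\kk$ is a field of characteristic $2$ and some $\tau_\cO$ is
non-trivial, then $X$ is not formal over $\kk$.

{\rm(iv)} If $G=PGL_n\times PGL_n$ and $H$ is the diagonal, the conclusions of
{\rm(i)} hold as soon as $n$ is invertible in $\kk$.
\end{theorem}

For $G$ simple, $\nu=2$ with the following exceptions. For
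$PGL_{a+b}$ with $H^0=P(GL_a\times GL_b)$ one adds the odd primes dividing
both $a$ and $b$, and $\nu=6$ for the types EII, EIV, EVII, EIX. For example
the variety of complete quadrics, in any dimension, is formal over $\Z[1/2]$,
and it is formal over a field if and only if the characteristic is not $2$.
Indeed (iii) applies whenever a simple restricted root has odd multiplicity.
The only case over a field which the theorem leaves open is characteristic
$2$ with all stabilisers connected, outside (iv).

The problem goes back to Soergel \cite{So01} and Lunts \cite{Lu95}. With
coefficients of characteristic $0$, results of this kind were obtained for
toric varieties \cite{Lu95}, flag varieties \cite{Sc11}, Borel orbits in
symmetric spaces and in wonderful group compactifications \cite{SVW18}, and
toroidal group embeddings \cite{Jo20}. Modular versions for flag varieties
are due to Weidner \cite{We13}, under a condition on Frobenius eigenvalues,
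and to Achar and Riche \cite{AR16} in the non-equivariant setting. On the
topological side, the integral formality of Davis--Januszkiewicz spaces is
proved in \cite{NR05}. Formality statements for a classifying space, or for
one or two maps between such spaces, are found in \cite{Mu74,Fr21,Ho24}. We
need such a statement for a whole cube of non-abelian groups.

The algebra $\E$ is given by a closed formula in terms of the fan of $X$ and
the cohomology of classifying spaces (proposition~\ref{prop:reduction}).
Under the hypothesis of (i) it is free over $\kk$, concentrated in even
degrees, and obtained from $\Z[1/\nu]$ by extension of scalars.

\medskip

The proof of (i) has three steps.

\smallskip

1) As in \cite{Gu05} we restrict to a compact form of $G$ and split the
stabilisers, up to $2$-groups, into a torus and a group $K_J^0$, where $J$ is
a set of simple restricted roots. The tori contribute a free path algebra.
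This reduces (i) to the formality of the cube of cochain algebras
$J\mapsto C^\cdot(BK_J^0)$. Over $\C$, Guillermou obtains it from the Weil
algebra, which is not available here.

\smallskip

2) We construct the quasi-isomorphism one vertex at a time. The obstructions
at a vertex are polyvector fields with values in the Thom module of an
isotropy representation $\fp$. Consider the symmetry which is $-1$ on $\fp$
and reverses the cup product. It acts by $-1$ on these obstructions, so they
vanish if the previous choices respect it. This use of a reversal is in the
spirit of Drinfeld's condition $\Phi^{321}=\Phi^{-1}$ for associators
\cite{Dr90}.

\smallskip

3) The symmetries needed at the different vertices generate Weyl groups, whose
cohomology brings new obstructions at small primes. To avoid them we cut each
$K_J^0$ into commuting ``blocks'' and make choices only for blocks. The
symmetry group of a block has invertible order, apart from a few exceptional
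cases which we treat directly.

\medskip

Section~\ref{sec:prelim} collects known facts and section~\ref{sec:dg} sets
up the obstruction theory. Step 1 is carried out in section~\ref{sec:sym},
and steps 2 and 3 in section~\ref{sec:formal}. The four parts of the theorem
are proved in section~\ref{sec:proof}.

\subsubsection*{Notations}
We write $B$ for the Milgram--Segal classifying space functor, which
preserves products, and $C_\cdot$, $C^\cdot$ for normalised singular chains
and cochains. Our dg-algebras are associative, unital and $\Z$-graded. A
diagram of dg-algebras is formal if it becomes isomorphic to its cohomology
when quasi-isomorphisms are inverted. For the classification of symmetric
pairs and their restricted roots we refer to \cite[Chapter X]{He78}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivariant derived categories}\label{ss:eq}
We regard derived categories as $\kk$-linear stable $\infty$-categories.
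Inverse images are then symmetric monoidal, direct images are lax symmetric
monoidal, and $\RHom(L,L)$ is a dg-algebra up to quasi-isomorphism. The thick
subcategory generated by $L$ is equivalent to the category of perfect modules
over $\RHom(L,L)$ \cite{Ke94}.

We use two standard cases of full faithfulness \cite{BL94}. The first is
restriction from $G$ to a maximal compact subgroup. For the second, let
$U'\to U$ be a surjection of compact Lie groups and $X'\to X$ an equivariant
map of compact spaces which is bijective on orbits. Assume that it is
surjective on stabilisers, with finite kernels of order invertible in $\kk$.
Then the inverse image is fully faithful. In both cases the reason is that
the map of Borel constructions has acyclic fibres.

\subsection{Classifying spaces}\label{ss:borel}
Let $K$ be a compact connected Lie group. By Borel's theorem \cite{Bo61} the
following are equivalent: $p$ is not a torsion prime of $K$; the ring
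$H^\cdot(BK;\Z)$ has no $p$-torsion; every elementary abelian $p$-subgroup of
$K$ lies in a torus. If $R\subset\mathbf Q$ is a ring in which the torsion
primes are invertible, then $H^\cdot(BK;R)$ is a polynomial algebra on
generators of even degree, and $H^\cdot(BT;R)$ is a free module over it for a
maximal torus $T$ \cite{Bo53}. The prime $3$ is a torsion prime for the types
$F_4,E_6,E_7,E_8$, and $5$ is one for $E_8$.

\subsection{Singular chains}\label{ss:chains}
The shuffle map $C_\cdot(Y)\otimes C_\cdot(Y')\to C_\cdot(Y\times Y')$ is
associative and symmetric, and is a quasi-isomorphism of dg-coalgebras
\cite{EM66}. The \emph{reversal} sends an $n$-simplex to $(-1)^{n(n+1)/2}$
times the same simplex with its vertices in the opposite order. It is a
natural involution of the complex $C_\cdot(Y)$, naturally homotopic to the
identity, and an anti-automorphism for the Alexander--Whitney coproduct. It
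commutes with the shuffle map. Indeed, reversing two simplices preserves the
standard triangulation of their product and reverses each simplex in it, and
the sign above is the orientation sign.

\section{Cubes of dg-algebras and obstructions}\label{sec:dg}
In this section $R$ is a subring of $\mathbf Q$.

\subsection{Cubes}\label{ss:cubes}
A cube is a diagram indexed by the subsets $I$ of a finite set. A
contravariant cube $Z$ of torsion-free complexes is \emph{fibrant} if all maps
$Z(I)\to\varprojlim_{I'\subsetneq I}Z(I')$ are onto. A covariant cube $Y$ is
\emph{cofibrant} if all maps $\varinjlim_{I'\subsetneq I}Y(I')\to Y(I)$ are
injective with $R$-free cokernel. The dual of a cofibrant cube is fibrant.
Both notions are stable under external tensor products, because the map
attached to $I_1\sqcup I_2$ is the pull-back (or push-out) product of the maps
attached to $I_1$ and $I_2$. If the condition holds for all proper subsets of
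$I$, the limit (or colimit) over these subsets is a homotopy limit (or
colimit).

\subsection{Pure algebras}\label{ss:pure}
Let $Z=\bigoplus_wZ_w$ be a dg-algebra with a second grading, the weight,
which is preserved by $d$. Then $\tau Z=\bigoplus_w\tau_{\le w}Z_w$ is a
subalgebra. We call $Z$ \emph{pure} if $H^i(Z_w)=0$ for $i\ne w$. In that case
we have natural quasi-isomorphisms $Z\leftarrow\tau Z\to H^\cdot(Z)$ (see for
instance \cite{Sc11}). Hence a diagram of pure algebras is formal.

\subsection{A lifting lemma}\label{ss:lift}
This paragraph is an equivariant form of classical obstruction theory
(compare \cite{HS79}). Let $\Gamma$ be a finite group with a character
$\epsilon:\Gamma\to\{\pm1\}$. A \emph{$\Gamma$-algebra} is a dg-algebra on
which $\Gamma$ acts, the elements of sign $1$ by automorphisms and the others
by anti-automorphisms. We use the same convention for coalgebras and
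bimodules.

Let $P$ be a $\Gamma$-algebra which is polynomial on finitely many generators
of positive even degree. We give it the weight equal to the degree. By killing
cycles we obtain a resolution $Q\to P$ by a pure $\Gamma$-algebra, which is the
free algebra on $\bigoplus_{n\ge0}V_n$. Here $V_n$ is a free $R\Gamma$-module
graded by even weights, its elements of weight $w$ have degree $w-n$, and $d$
lowers the total index $n$ by one.

Let $N$ be an equivariant graded $P$-bimodule. The derivations from $Q$ to $N$
form a complex with $n$-th term $\Hom_R(V_n,N)$. An element has \emph{internal
degree} $t$ if it sends weight $w$ to $N^{w+t}$. For $q\ge1$ let $\Der^q(N)^t$
be the $(q-1)$-th cohomology group in internal degree $t$. It does not depend
on the resolution. Let $\Ob^n(N)$ be the $n$-th cohomology group of the
subcomplex of $\Gamma$-invariants, in internal degree $1-n$. The terms of the
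complex are coinduced $\Gamma$-modules. By the hypercohomology spectral
sequence, $\Ob^n(N)$ therefore vanishes if the following groups do:
\begin{equation}\label{eq:E2}
H^i(\Gamma;\Der^q(N)^t),\qquad i+q=n+1,\quad i+q+t=2.
\end{equation}
If $N$ is a symmetric bimodule, then
\begin{equation}\label{eq:HKR}
\Der^q(N)\simeq\Hom_P(\Omega^q_{P/R},N)\otimes\epsilon^{\,q-1}
\end{equation}
as $\Gamma$-modules. Apart from the twist, this is the
Hochschild--Kostant--Rosenberg isomorphism. To find the twist it is enough to
consider the identity of $P$ as an anti-automorphism. The minimal resolution
of $P$ has one generator $v_S$ for each non-empty set $S$ of variables, and
$dv_S$ is a signed sum of the commutators $[v_{S'},v_{S''}]$ with
$S=S'\sqcup S''$. An anti-automorphism changes the sign of a commutator. Hence
$v_S\mapsto(-1)^{|S|-1}v_S$ is a lift, which gives \eqref{eq:HKR}.

\begin{lemma}\label{lem:lift}
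Let $f:\cB\to\cM$ be a surjective morphism of $\Gamma$-algebras with
$H^\cdot(\cB)=P$, and $g:Q\to\cM$ a morphism with $H^\cdot(g)=H^\cdot(f)$. Put
$N=H^\cdot(\ker f)$ and $N_0=\ker(N\to P)$. Assume that $\Ob^1(N_0)=0$ and
$\Ob^n(N)=0$ for $n\ge2$. Then there is a morphism of $\Gamma$-algebras
$\phi:Q\to\cB$ with $f\phi=g$ and $H^\cdot(\phi)=\mathrm{id}_P$.
\end{lemma}
\begin{proof}
Put $F=\ker f$. All choices are made on $R\Gamma$-bases, so they are
equivariant. As $f$ is onto and $H^\cdot(g)=H^\cdot(f)$, we can lift $g|_{V_0}$
to cocycles having the prescribed classes.

Let $n\ge1$ and suppose that $\phi$ is defined and commutes with $d$ on
$V_0,\dots,V_{n-1}$. Extend it by any lift of $g|_{V_n}$. Then
$\delta=\phi d-d\phi$ is a derivation with values in $F$. It vanishes on
$V_0,\dots,V_{n-1}$ and sends $V_n$ to cocycles, so it defines a map
$o:V_n\to N$ of internal degree $1-n$. For $v\in V_{n+1}$ and a lift $c$ of
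$g(v)$, the element $\delta(dv)=d(dc-\phi(dv))$ is a coboundary in $F$. Thus $o$
is a cocycle. If $n=1$ it takes values in $N_0$, since $dV_1$ maps to zero in
$P$.

By hypothesis $o$ is the coboundary of an equivariant map from $V_{n-1}$ to
$N$ (to $N_0$ if $n=1$). Represent this map by cocycles of $F$ and subtract it
from $\phi|_{V_{n-1}}$. The conditions already obtained are preserved. For
$n\ge2$ the new $o$ is zero, because a monomial in $dV_n$ containing a factor
from $V_{n-1}$ has all its other factors in $V_0$. For $n=1$ there are also
terms with several correcting factors. Each of them is the product of a
cocycle of $F$ and a coboundary of $\cB$, hence a coboundary in $F$, and again
$o=0$. We can now correct $\phi|_{V_n}$ by elements of $F$ so that $\delta=0$.
Each $\phi|_{V_n}$ is changed at only one later stage, so the induction
defines $\phi$.
\end{proof}

\section{Symmetric varieties}\label{sec:sym}

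\subsection{Centralisers}
Let $U$ be a $\sigma$-stable compact form of $G$ and $K=U^\sigma$, a maximal
compact subgroup of $H$. Write $\fu=\fk\oplus\fp$ for the eigenspaces of
$\sigma$. Let $\fa\subset\fp$ be a maximal abelian subspace, $A=\exp\fa$, and
$D=A\cap K=\{a\in A;\,a^2=1\}$. Let $\Sigma$ be a basis of the restricted root
system and $W$ its Weyl group. For $J\subset\Sigma$ we put
$$
\textstyle\fa_J=\bigcap_{\gamma\in J}\ker\gamma,\qquad K_J=Z_K(\fa_J).
$$
The groups $K_J$ increase with $J$. The decomposition $U=K^0AK^0$ gives
$K=K^0D$, and this holds for any compact connected group with an involution.
Applying it to $Z_U(\fa_J)$ we find
\begin{equation}\label{eq:KD}
K_J=K_J^0\,D.
\end{equation}

\begin{lemma}\label{lem:torsion}
The torsion primes of $K_J^0$ divide $\nu$.
\end{lemma}
\begin{proof}
Let $p\nmid\nu$ and let $E\subset K_J^0$ be an elementary abelian
$p$-subgroup. It lies in a torus of $K$, hence in $U'=Z_U(E)^0$, where it is
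central. The Lie algebra of $U'$ contains $\fa_J$. Let $T'$ be a
$\sigma$-stable maximal torus of $Z_{U'}(\fa_J)$. It is maximal in $U'$, so it
contains $E$. The group of components of $T'^\sigma$ is a $2$-group. Hence $E$
lies in the torus $(T'^\sigma)^0\subset K_J^0$, and we conclude by Borel's
theorem.
\end{proof}

\subsection{Fundamental domain and local systems}
We recall results of \cite{DP85} and \cite[Theorems 27, 32, Corollary
35]{BDP90}, which are also stated in \cite[Section 4]{Gu05}. Let $\cV$ be the
set of boundary divisors of $X$, and $\cS$ the set of subsets
$\Delta\subset\cV$ with non-empty intersection. This intersection is the
closure of an orbit $\cO_\Delta$. The variety $X$ corresponds to a smooth fan
for the torus $A/D$, which subdivides a Weyl chamber and whose cones are
indexed by $\cS$. Twice the generator of the ray $v\in\cV$ lifts to a
cocharacter $\lambda_v:U(1)\to A$. For $\Delta\in\cS$ the $\lambda_v$,
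$v\in\Delta$, are part of a basis of the cocharacters of $A$. We put
$d_v=\lambda_v(-1)\in D$, and let $J(\Delta)\subset\Sigma$ be the set of simple
roots vanishing on all $\lambda_v$, $v\in\Delta$. These $\lambda_v$ centralise
$K_{J(\Delta)}$.

The closure in $X$ of the exponential of the chamber meets each $U$-orbit
exactly once. In the toric coordinates it is
$$
C=\{t\in[0,1]^\cV;\ \{v;\,t_v<1\}\in\cS\}.
$$
For $t\in C$ put $\Delta(t)=\{v;\,t_v=0\}$ and $J(t)=J(\{v;\,t_v<1\})$. Then
$t\in\cO_{\Delta(t)}$, and its stabiliser in $U$ is
\begin{equation}\label{eq:stab}
\textstyle U_t=\prod_{v\in\Delta(t)}\lambda_v(U(1))\cdot K_{J(t)}.
\end{equation}
Let $t_\Delta$ be the point with coordinates $0$ on $\Delta$ and $1$ elsewhere.
The group $U_{t_\Delta}$ is maximal compact in the stabiliser of $t_\Delta$ in
$G$. By \eqref{eq:KD} and \eqref{eq:stab}, $\tau_{\cO_\Delta}$ is the quotient
of $D$ by $D\cap K^0_{J(\Delta)}$ and the $d_v$, $v\in\Delta$.

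In the rest of this section $2$ is invertible in $\kk$. We write
$\alpha=(\Delta_\alpha,\chi_\alpha)$ and view $\chi_\alpha$ as a character of
$D$. The path $\lambda_v(e^{i\theta})\cdot t$, $0\le\theta\le\pi$, turns once
around the divisor $v$, so the monodromy around this divisor is
$\chi_\alpha(d_v)$. The sheaf $L_\alpha$ is obtained by extending the local
system across the divisors with monodromy $1$, and by zero across the others.
The extension by zero is also the derived direct image, because a local system
with monodromy $-1$ on a circle has no cohomology. We put $\alpha(v)=0$ for
$v\in\Delta_\alpha$, and otherwise let $\alpha(v)\in\{+,-\}$ be the sign of
$\chi_\alpha(d_v)$.

\subsection{The extension algebra}
Fix $\alpha,\beta$. For $m\in\mathbf N^\cV$ put
$\Delta_m=\Delta_\alpha\cup\Delta_\beta\cup\{v;\,m_v>0\}$. We call $m$
\emph{admissible} if $\Delta_m\in\cS$, if $m_v>0$ for
$v\in\Delta_\alpha\setminus\Delta_\beta$, and if
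$\chi_\alpha(d_v)=\chi_\beta(d_v)=1$ for $v\in\Delta_m$. The group $D$ acts on
the $K_J^0$ by conjugation. A character of $D$ written as an exponent denotes
an isotypic component.

\begin{proposition}\label{prop:reduction}
Assume that $2$ is invertible in $\kk$.

{\rm(i)} With variables $x_v$, $v\in\cV$, of degree $2$, we have
$$
\Ext^\cdot(L_\alpha,L_\beta)\simeq\bigoplus_{m\text{ admissible}}
x^m\,H^\cdot(BK^0_{J(\Delta_m)};\kk)^{\chi_\alpha\chi_\beta}.
$$
The composition of $x^mh$ and $x^{m'}h'$ is $x^{m+m'}$ times the product of the
restrictions of $h$ and $h'$ if $m+m'$ is admissible, and is zero otherwise.

{\rm(ii)} If $J\mapsto C^\cdot(BK_J^0;\kk)$ is formal as a cube of dg-algebras
with $D$-action, then $\RHom(L,L)$ is formal.
\end{proposition}
\begin{proof}
1) We first separate the factors of the stabilisers. Put
$$
\tilde U=U(1)^\cV\times(K^0\rtimes D),\qquad
\tilde U_t=U(1)^{\Delta(t)}\times(K^0_{J(t)}\rtimes D).
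$$
The formula $\rho_t(z,k,d)=\prod\lambda_v(z_v)\,kd$ defines a surjection
$\rho_t:\tilde U_t\to U_t$. If $(z,k,d)$ is in its kernel, then
$\prod\lambda_v(z_v)\in A\cap K$, so that $z_v=\pm1$, and $k$ is determined by
$z$ and $d$. Thus the kernel is a finite $2$-group.

The space $X$ is obtained from $U\times C$ by dividing the fibre over $t$ by
$U_t$. Define in the same way $\tilde X$ from the subgroups
$\tilde U_t\subset\tilde U$, and $X'$ from the graphs of the $\rho_t$ in
$U\times\tilde U$. By \S\ref{ss:eq} the inverse images by
$X\leftarrow X'\to\tilde X$ are fully faithful.

Let $\mathbf D$ be the closed unit disc. There are equivariant maps
$z_v:\tilde X\to\mathbf D$ with $|z_v|=t_v$. Consider on $\mathbf D$ the sheaves
$F_0=\kk_{\{0\}}$, $F_+=\kk_{\mathbf D}$, $F_-=\kk_{\mathbf D\setminus\{0\}}$. Then
$L_\alpha$ and
$\tilde L_\alpha=\chi_\alpha\otimes\bigotimes_vz_v^{-1}F_{\alpha(v)}$ have the
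same inverse image on $X'$. We may therefore replace $L_\alpha$ by
$\tilde L_\alpha$.

\smallskip

2) For $a,b\in\{0,+,-\}$ let $\cT^{ab}$ be the direct image of
$\Rhom(F_a,F_b)$ from the Borel construction of $\mathbf D$ to $[0,1]$. Let
$\cK$ be the inverse image of the cube $J\mapsto C^\cdot(BK^0_J;\kk)$ by
$t\mapsto J(t)$. It is a sheaf of dg-algebras on $C$ with $D$-action. Consider
the $K^0$-space over $C$ with stabilisers $K^0_{J(t)}$. Over the open set
$\{t;\,J(t)\subset J\}$ its Borel construction maps naturally to a classifying
space of $K_J^0$. Pulling back cochains identifies $\cK$ with the direct image
of the constant sheaf of this Borel construction.

The Borel construction of $\tilde X$ is the fibre product over $C$ of those of
the discs and of the preceding space with its action of $K^0\rtimes D$. Let
$\pi$ be its projection to $C$. The product of morphisms gives maps
\begin{equation}\label{eq:kunneth}
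\textstyle\bigotimes^L_v t_v^{-1}\cT^{\alpha(v)\beta(v)}\otimes^L
\cK^{\chi_\alpha\chi_\beta}\to R\pi_*\Rhom(\tilde L_\alpha,\tilde L_\beta)
\end{equation}
compatible with composition. Near the orbit over $t$, the space $\tilde X$ is
the product of the discs indexed by $\Delta(t)$ and a space which retracts on
$U(1)^{\cV\setminus\Delta(t)}\times K^0/K^0_{J(t)}$. The K\"unneth formula then
shows that \eqref{eq:kunneth} is an isomorphism on stalks.

The element $d_v$ centralises $K_{J(t)}$ when $t_v<1$. Hence
\begin{equation}\label{eq:vanish}
\cK^{\chi_\alpha\chi_\beta}\text{ is acyclic on }\{t_v<1\}
\text{ if exactly one of }\alpha(v),\beta(v)\text{ is }-.
\end{equation}

\smallskip

3) Define graded sheaves on $[0,1]$, with $x$ of degree $2$ and the evident
products:
\begin{gather*}
\cP^{++}=\kk_{[0,1]}\oplus(x\kk[x])_{\{0\}},\quad
\cP^{+0}=\cP^{00}=\kk[x]_{\{0\}},\quad \cP^{0+}=(x\kk[x])_{\{0\}},\\
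\cP^{--}=\kk_{[0,1]},\quad\cP^{+-}=\cP^{-+}=\kk_{]0,1]},\quad
\cP^{0-}=\cP^{-0}=0.
\end{gather*}
We compute $\cT$ with injective resolutions $I_a$ of the $F_a$ on the Borel
construction. We take $I_0$ supported on the zero section. Let
$r:I_+\to I_0$ and $s:I_0\to I_+[2]$ be chain maps representing the restriction
and the Gysin map. We take $I_-=\operatorname{Cone}(r)[-1]$, which equals $I_+$
off the zero section. The stalk of $\cP$ at $0$ is the free category on two
arrows $+\rightleftarrows0$ and an isolated object $-$. So $r$, $s$ and the
identity of $I_+$ off the zero section define a strictly multiplicative
morphism $\cP\to\cT$.

This morphism is a quasi-isomorphism, except possibly at the point $0$ for
the pairs containing exactly one $-$. By \eqref{eq:vanish} we may therefore
replace $\cT$ by $\cP$ in \eqref{eq:kunneth}. Writing $\cP\otimes\cK$ for the
sum over $\alpha,\beta$ of the resulting sheaves, we obtain a
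quasi-isomorphism of dg-algebras
$$
\RHom(L,L)\simeq R\Gamma(C;\cP\otimes\cK).
$$

\smallskip

4) Let $\cH$ be the cohomology sheaf of $\cK$. Since $\cP$ is flat, the
cohomology sheaf of $\cP\otimes\cK$ is $\cP\otimes\cH$. By \eqref{eq:vanish}, a
factor $\kk_{]0,1]}$ can be replaced in it by $\kk_{[0,1]}$. Its component
$(\alpha,\beta)$ is therefore the sum, over the admissible $m$, of the
restrictions of $x^m\cH^{\chi_\alpha\chi_\beta}$ to the closed sets
$\{t\in C;\,t_v=0\text{ for }v\in\Delta_m\}$. Such a set is a cone with vertex
$t_{\Delta_m}$, and $\cH$ is constant along each ray deprived of the vertex.
Hence the higher cohomology vanishes and the sections are the stalk at the
vertex. This proves (i).

Under the hypothesis of (ii) we may replace $\cK$ by $\cH$. The multiplicative
map $\Gamma(C;\cP\otimes\cH)\to R\Gamma(C;\cP\otimes\cH)$ is a
quasi-isomorphism, and its source has zero differential.
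\end{proof}

\section{Formality of the cochain algebras}\label{sec:formal}
In this section the coefficient ring is $R=\Z[1/\nu]$. We prove:

\begin{proposition}\label{prop:formal}
The cube $J\mapsto C^\cdot(BK_J^0)$ of dg-algebras with $D$-action is formal.
\end{proposition}

\subsection{A finite lift of the Weyl group}
Fix a maximal torus $T_+$ of $K_\emptyset^0$ and a Weyl chamber of this group.
Then $T=T_+A$ is a maximal torus of $U$. Let $N'$ be the subgroup of $K$ which
preserves $\fa$, $T_+$ and the chamber. It maps onto $W$, and by \eqref{eq:KD}
the kernel lies in $T$.

\begin{lemma}\label{lem:tits}
There is a finite subgroup $\tW\subset N'$ containing $D$ such that:

{\rm(i)} $\tW\to W$ is onto and its kernel is a $2$-group;

{\rm(ii)} if $n\in\tW$ has odd order and fixes a root of $(U,T)$, then it acts
trivially on the corresponding root space.
\end{lemma}
\begin{proof}
Let $T_2\subset T$ be the subgroup of elements whose order is a power of $2$.
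The Tits group \cite{Ti66} shows that $N_U(T)/T_2\to N_U(T)/T$ has a
homomorphic section. Such sections form a torsor under the group of
$1$-cocycles with values in $T/T_2$, which is uniquely $2$-divisible. The
midpoint of a section and of its transform by $\sigma$ is fixed by $\sigma$. We
thus get a $\sigma$-stable, locally finite subgroup $N_2$ with $N_U(T)=TN_2$ and
$N_2\cap T=T_2$.

Write $n\in N'$ as $t_+an_2$ with $t_+\in T_+$, $a\in A$, $n_2\in N_2$. The
equation $\sigma(n)=n$ gives $a^2\in T_2$. So $a\in T_2$ and
$t_+^{-1}n\in N_2\cap N'$. Thus $N_2\cap N'$ maps onto $W$. We let $\tW$ be
generated by $D$ and one lift in $N_2\cap N'$ of each element of $W$. It
satisfies (i).

Let $n$ as in (ii) fix the root $\beta$ and act on the root space by $c$. Let
$n_\beta\in N_2$ lift the reflection in $\beta$. Write $n_\beta=tm$, with
$t\in T$ and $m$ in the rank one subgroup attached to $\beta$. The commutator of
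$n$ and $n_\beta$ is $(ntn^{-1})\beta^\vee(c)t^{-1}$ and lies in $T_2$. Applying
$\beta$, we see that the order of $c^2$ is a power of $2$. Since $c$ has odd
order, $c=1$.
\end{proof}

\subsection{Blocks}
The pair $(U,\sigma)$ is a product of factors, each of which is simple or
consists of two simple groups exchanged by $\sigma$. We call a factor
\emph{classical} if $\fp\ne0$ and $\fk+i\fp$ is $\mathfrak{sl}_r(\mathbf F)$ or
the Lie algebra of a non-degenerate (skew-)symmetric or (skew-)hermitian form
of Witt index $r$ over $\mathbf F$, where $\mathbf F=\R$, $\C$ or $\mathbf H$.
We fix such a description.

In the factors $\mathfrak{sl}_r(\C)$ and $\mathfrak{su}(a,b)$ we replace
projective unitary groups by unitary groups. This gives a central extension
$\hat U$ of $U$, on which $\sigma$ and $\tW$ act. Let $\hat K_J$ be the identity
component of the centraliser of $\fa_J$ in $\hat U^\sigma$. It is an extension
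of $K_J^0$ by a central torus $T_0$ independent of $J$. Define
$\psi:\hat K_\Sigma\to T_0$ factor by factor. On $U(r)$ it is $\det$. On
$U(a)\times U(b)$ it is $\det^x\det^y$, where $xa+yb=\gcd(a,b)$ if $a\ne b$, and
$x=y=1$ if $a=b$. Then $\psi$ is $D$-invariant. The degree of $\psi|_{T_0}$ is
invertible in $R$, because $\pi_1(K^0)$ has elements of order $r$, respectively
$\gcd(a,b)$. So $\hat K_J\to K_J^0\times T_0$ is an isogeny of invertible degree,
and we have an isomorphism of cubes with $D$-action
\begin{equation}\label{eq:retract}
H^\cdot(B\hat K_J)\simeq H^\cdot(BK_J^0)\otimes H^\cdot(BT_0).
\end{equation}

Put $M=\hat K_\emptyset$. We choose an orthogonal decomposition of its Lie
algebra into ideals, $\fm=\bigoplus_{j\in\Theta}\fm_j$, factor by factor,
omitting zero summands.
\begin{itemize}
\item In a classical factor $\fa\subset\R^r$, and $W$ acts by signed
permutations. We take the standard decomposition
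$\fm_0\oplus\fm_1\oplus\dots\oplus\fm_r$. Here $\fm_0$ is the Lie algebra of
the anisotropic part of the form, and $\fm_j\simeq\operatorname{Im}\mathbf F$
belongs to the $j$-th coordinate.
\item In a factor of type EVI we take the three simple ideals of
$\fm=\mathfrak{su}(2)^3$.
\item In any other factor we do not decompose $\fm$.
\end{itemize}
The group $\tW$ permutes the $\fm_j$. They are the Lie algebras of closed
connected subgroups $M_j$, and the kernel of $\prod M_j\to M$ is a $2$-group.
Indeed, in the classical cases the product is direct in the linear group, and
in type EVI the centres have order $2$.

For a restricted root $\gamma$ let $\fu_\gamma\subset\fu$ be the real root space
of $\pm\gamma$. We make $\Theta\sqcup\Sigma$ into a graph. Two roots are joined
if they are not orthogonal, and $j\in\Theta$ is joined to $\gamma\in\Sigma$ if
$[\fm_j,\fu_\gamma]\ne0$. A set $S$ of vertices is \emph{full} if it contains
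every $j\in\Theta$ joined to a root of $\Sigma_S=S\cap\Sigma$. A \emph{block} is
a non-empty connected full set. The components of a full set are blocks. For
$S$ full and $I\subset\Sigma_S$, the set $S_I=(S\cap\Theta)\sqcup I$ is full.

For $S$ full let $\fu_S$ be generated by the $\fm_j$ and $\fu_\gamma$ with
$j,\gamma\in S$. It is the sum of these $\fm_j$, of the span $\fa^S$ of the
coroots of $\Sigma_S$, and of the root spaces of the roots spanned by
$\Sigma_S$. No other part of $\fm$ occurs, since the remaining $\fm_j$ commute
with the generators and so are orthogonal to all brackets. Write
$\fu_S=\fk_S\oplus\fp_S$ and let $K_S\subset\hat U$ be the compact connected
group with Lie algebra $\fk_S$. Thus $K_{\Theta\sqcup J}=\hat K_J$. Let
$D_S=K_S\cap\exp\fa^S$. It is a finite $2$-group whose image in $U$ lies in $D$.
By \eqref{eq:KD} for the group with Lie algebra $\fu_S$,
\begin{equation}\label{eq:KDb}
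Z_{K_S}(\fa_I)=K_{S_I}D_S\qquad(I\subset\Sigma_S).
\end{equation}

\begin{lemma}\label{lem:product}
If $S$ is full, with components $b$, then $\prod_bK_b\to K_S$ is an isogeny
whose kernel is a $2$-group. For each block $b$, the algebra
$P(b)=H^\cdot(BK_b)$ is polynomial on generators of even degree.
\end{lemma}
\begin{proof}
The $\fu_b$ commute and $\fu_S$ is their direct sum, so the map is an isogeny.
Let $(x_b)$ be an element of odd order of the kernel. Each $x_b$ lies in the
product of the other factors, so it centralises $\fa^b$. By \eqref{eq:KDb} it
lies in $K_{b_\emptyset}$, the group generated by the $M_j$, $j\in b$. As the
kernel of $\prod M_j\to M$ is a $2$-group, all $x_b$ are trivial. Every block
$b$ is a component of $\Theta\sqcup\Sigma_b$. By lemma~\ref{lem:torsion} and
\eqref{eq:retract} the torsion primes of $K_b$ therefore divide $\nu$.
\end{proof}

Let $(n,\epsilon)\in\tW\times\{\pm1\}$ act on $\Theta$ and $\hat U$ through $n$,
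and on the restricted roots through $\epsilon n$. An \emph{isomorphism of
blocks} $b\to b'$ is a pair $(n,\epsilon)$ which carries $b$ onto $b'$. Two
pairs are identified if they have the same sign $\epsilon$ and induce the same
maps $b\to b'$ and $K_b\to K_{b'}$. An isomorphism restricts to isomorphisms on
the components of the sets $b_I$. It acts on the chains of the classifying
spaces by functoriality, \emph{followed by the reversal if $\epsilon=-1$}. Let
$\Gamma_b$ be the group of automorphisms of $b$.

\begin{lemma}\label{lem:order}
If $|\Gamma_b|$ is divisible by a prime $p\nmid\nu$, then either
\begin{itemize}
\item[(a)] $b$ is a subdiagram of type $D_4$ in a factor with $\fm=0$, or
\item[(b)] $b$ lies in a factor $K'\times K'$, and $(K',p)$ is of type
$(G_2,3)$, $(E_6,5)$, $(E_7,5)$, $(E_7,7)$ or $(E_8,7)$.
\end{itemize}
\end{lemma}
\begin{proof}
An element of order $p$ is represented by $(n,1)$, where the order of $n$ is a
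power of $p$. Let $\ft_b$ be the Cartan subalgebra of $\fu_b$ given by $T$. If
$n$ acts trivially on $\ft_b$, it acts trivially on $\fu_b$ by
lemma~\ref{lem:tits}, which is excluded. In particular $p$ divides the order of
the restricted Weyl group of the factor containing $b$. We go through the
possible factors.

Suppose that the factor is classical. If $b$ contains roots, they form, up to
signs of coordinates, a standard basis of type $A$, $B$, $C$ or $D$ on an
interval of coordinates ($D_2$ is allowed). Every $j\ne0$ in $b\cap\Theta$
belongs to this interval. The element $n$ fixes the vector of $\fa^b$ on which
all roots of $b$ equal $1$. No three of its coordinates in the interval have
the same absolute value. A signed permutation of odd order which preserves the
interval and this vector therefore fixes each of these coordinates. So, whether
or not $b$ contains roots, $n$ acts trivially on $\fa^b$ and preserves each
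$\fm_j$, $j\in b$. For $j\ne0$ it acts trivially on $\ft_b\cap\fm_j$, which is a
line. On $\fm_0$ it acts through an isometry of the anisotropic part. Having odd
order, it acts by an inner automorphism, which preserves a torus and a chamber.
Hence $n$ is trivial on $\ft_b$, a contradiction.

For the types EIII and FII, and when $\sigma$ is trivial, the restricted Weyl
group is a $2$-group. For EII, EIV, EVII, EIX and $F_4\times F_4$ its order has
only the prime factors $2$ and $3$, and $3$ divides $\nu$. Indeed $\pi_1(K^0)$
has order $6$ in type EII, and in the other four cases $K^0$ has a simple factor
$F_4$, $E_6$ or $E_7$.

In type EVI the restricted root system is $F_4$, so $n$ fixes each root of $b$.
A long simple root is joined to no element of $\Theta$, and a short one to
exactly two. If $b$ contains several elements of $\Theta$, it contains a short
root, and then $n$ cannot permute the three ideals cyclically. So $n$ preserves
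each $\fm_j\simeq\mathfrak{su}(2)$, $j\in b$, and is again trivial on $\ft_b$.

In the split exceptional types $\fm=0$. Then $b$ is a connected Dynkin diagram
with a non-trivial automorphism of odd order, which is case (a). The remaining
factors give (b).
\end{proof}

\subsection{Vanishing of the obstructions}
Fix a block $b$, and put $P=P(b)$, $\Gamma=\Gamma_b$, $d=\dim\fp_b$. Let $w_b$ be
the longest element of the Weyl group of $\Sigma_b$. It has a representative in
$K_b$. By \eqref{eq:KD}, a lift of $w_b$ to $\tW$ differs from this
representative by an element of $K_\emptyset^0D$. We may remove the factor in
$D$, and the $M_j$ with $j\notin b$ centralise $\fu_b$. So there is a lift
$n_b\in\tW$ which acts on $\fu_b$ as an element $k_b$ of $K_b$. We set
$$
\iota=(n_b,-1)\in\Gamma.
$$
Let $\Gamma'$ be the normal subgroup of $\Gamma$ generated by $\iota$ and the
image of $D_b$. It acts trivially on $P$. It is a $2$-group, because its elements
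are represented by pairs $(n,\pm1)$ with $n$ above $1$ or $w_b$.

Let $N$ be the cohomology of the homotopy fibre of
$$
C^\cdot(BK_b)\to\operatorname*{holim}_{I\subsetneq\Sigma_b}C^\cdot(BK_{b_I}),
$$
and let $N_0=\ker(N\to P)$. Let $e\in P^d$ be the Euler class of $\fp_b$.

\begin{lemma}\label{lem:thom}
{\rm(i)} $N^{D_b}$ is a symmetric $P$-bimodule, free on one generator $u$ of
degree $d$. The map $N\to P$ sends $u$ to $e$, and $\iota$ acts on $Pu$ by
$(-1)^d$.

{\rm(ii)} The map $P/eP\to\prod_{I\subsetneq\Sigma_b}H^\cdot(BK_{b_I})$ is
injective.
\end{lemma}
\begin{proof}
If $\Sigma_b$ is empty, then $d=0$, $e=1$ and $N=P$. We assume that it is not.

(i) Put $K'_I=Z_{K_b}(\fa_I)$. By \eqref{eq:KDb} the map
$K_{b_I}\rtimes D_b\to K'_I$ is onto, and its kernel is a $2$-group. Hence taking
$D_b$-invariants replaces the cube $C^\cdot(BK_{b_I})$ by the cube
$C^\cdot(BK'_I)$. The closed chamber of $\fa^b$ meets each $K_b$-orbit of $\fp_b$
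once, and the stabiliser on the face of type $I$ is $K'_I$. So the homotopy
colimit of the $K_b/K'_I$, $I\subsetneq\Sigma_b$, is the unit sphere of $\fp_b$.
This gives
$$
N^{D_b}=H^\cdot_{K_b}(\fp_b,\fp_b\setminus\{0\}),
$$
and we take for $u$ the Thom class.

The reversal acts trivially on $N$, being naturally homotopic to the identity.
The rest of $\iota$ acts on $K_b$ by conjugation by $k_b$, and on the chamber by
$x\mapsto-w_bx$. It therefore sends the point $g\cdot x$ of $\fp_b$ to
$k_bgk_b^{-1}\cdot(-k_bx)=-k_bg\cdot x$. As $K_b$ is connected, this map has
degree $(-1)^d$.

(ii) Let $h\in P$ restrict to zero on all $K_{b_I}$, $I\ne\Sigma_b$. We view $h$
as a polynomial on the Lie algebra of a maximal torus $T'$ of $K_b$. For a weight
$\beta$ of $T'$ in $\fp_b\otimes\C$, the torus $(\ker\beta)^0$ fixes a non-zero
vector of $\fp_b$. It is thus conjugate into some $K_{b_I}$, $I\ne\Sigma_b$, and
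$h$ vanishes on its Lie algebra. If one weight is zero, then $h=0$. Otherwise
$T'$ is a maximal torus for $\fu_b$, and $\pm e$ is a product of pairwise
non-proportional roots. A root takes the value $2$ on its coroot, so it is
primitive over $R$. By Gauss's lemma $e$ divides $h$ in $H^\cdot(BT')$. This ring
is free over $P$, so $h\in eP$.
\end{proof}

\begin{lemma}\label{lem:vanishing}
We have $\Ob^1(N_0)=0$, and $\Ob^n(N)=0$ for $n\ge2$.
\end{lemma}
\begin{proof}
We show that the groups \eqref{eq:E2} vanish. They do not change when the
coefficients are replaced by their invariants under a normal $2$-subgroup. Using
$D_b$, we may replace $N$ by $Pu$, and $N_0$ by $Pu$ or $0$ according as $e$ is
zero or not. By \eqref{eq:HKR} and lemma~\ref{lem:thom}, $\iota$ acts on
$\Der^q(Pu)$ by $(-1)^{q-1+d}$. Using $\Gamma'$, we may therefore assume that
$q+d$ is odd. The internal degrees $t$ of $\Der^q(Pu)$ have the parity of $d$.
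Hence $i=2-q-t$ is odd, and the group is killed by $|\Gamma|$. It remains to treat
its $p$-primary part in the cases of lemma~\ref{lem:order}.

In case (a), $d=16$ and $\fk_b=\mathfrak{su}(2)^4$, so $P$ has four generators of
degree $4$. Then $q\le4$ and $t\ge16-4q$, which gives $i\le3q-14<0$.

In case (b), $K_b$ is the Levi subgroup of $K'$ of type $J=\Sigma_b$. We write $W$
for the Weyl group of $K'$ and $W_J$ for that of $K_b$. The order of $W$ is not
divisible by $p^2$. So a Sylow $p$-subgroup of $\Gamma$ has order $p$ and acts
through an element $w\in W$ of order $p$ with $wJ=J$.

For $G_2$ this forces $J=\emptyset$. Then $K_b$ is a torus of rank $2$, $d=0$ and
$N_0=0$. We must have $q=1$, and $i=n\ge2$ leaves only $i=3$, $t=-2$. The central
element $-1\in W$ acts by $-1$ on $\Der^1(P)^{-2}$, so the cohomology vanishes.

For $E_6,E_7,E_8$, the diagram $J$ has at most four components and $p\ge5$, so $w$
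fixes each root of $J$. Also $p\nmid|W_J|$, since
$W_J\rtimes\langle w\rangle\subset W$. Let $\Lambda$ be the root lattice of $K'$
tensored with $\Z_p$. Then $\Lambda=\Lambda^{W_J}\oplus\Lambda'$, where $w$ is
trivial on $\Lambda'$, and
$$
P\otimes\Z_p=\operatorname{Sym}(\Lambda^{W_J})\otimes
\operatorname{Sym}(\Lambda')^{W_J}.
$$
Moreover $w$ fixes $u$, since it has odd order. So $\Der^q(Pu)^t\otimes\Z_p$ is a
sum of direct summands of $\langle w\rangle$-modules
$\bigwedge^a\Lambda^*\otimes\operatorname{Sym}^c\Lambda$. It is enough to prove
that $\Lambda$ is a permutation module. Indeed, $p$ being odd, these are then
permutation modules too, and $\Z/p\Z$ has no odd cohomology with values in $\Z_p$
or in the regular module.

A lattice over $\Z_p[\Z/p\Z]$ is a sum of copies of $\Z_p$, of the regular module
and of $\Z_p[\zeta_p]$ \cite[\S34B]{CR81}. The rank of $\Lambda$ is less than
$2(p-1)$, so exactly one summand is non-trivial. Suppose that it is
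$\Z_p[\zeta_p]$. It is then orthogonal to the other summands. The invariant form
on $\Lambda$ has discriminant $3$, $2$ or $1$, so its restriction to
$\Z_p[\zeta_p]$ is unimodular. Modulo $p$ we obtain an orthogonal unipotent
transformation with a single Jordan block of even size $p-1$. This is impossible
in odd characteristic, where blocks of even size occur in pairs.
\end{proof}

\subsection{Proof of proposition~\ref{prop:formal}}
A \emph{system of algebras} consists of a dg-algebra $Z(b)$ for each block and of
morphisms $Z(b)\to Z(b_I)$ for $I\subset\Sigma_b$. Here, for a full set $S$, we
write $Z(S)$ for the tensor product of the $Z(b')$ over the components $b'$ of
$S$. We require these morphisms to be transitive. We also require the data to be
functorial for isomorphisms of blocks, those of sign $-1$ acting by
anti-isomorphisms. For each full $S$ we then have a cube $I\mapsto Z(S_I)$, which
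is the external tensor product of the cubes of the components. Systems of
coalgebras are defined with the arrows reversed.

By \S\ref{ss:chains} and lemma~\ref{lem:product}, the $C_\cdot(BK_b)$ form a system
of coalgebras. The $P(b)$ form a system of algebras with $P(S)=H^\cdot(BK_S)$.

Systems and their morphisms can be built by induction on $|\Sigma_b|$. If $Z$ is
known on the blocks with fewer roots than $b$, the $\Gamma_b$-algebra
$$
\partial Z(b)=\varprojlim_{I\subsetneq\Sigma_b}Z(b_I)
$$
is defined; it is zero if $\Sigma_b=\emptyset$. To extend $Z$, we choose a
morphism of $\Gamma_b$-algebras $Z(b)\to\partial Z(b)$ for one block in each
isomorphism class, and transport it to the others. For a system of coalgebras $Y$
we use the colimit $\partial Y(b)$ instead.

\smallskip

1) We construct a system of coalgebras $Y$ with cofibrant cubes, together with a
quasi-isomorphism of systems $Y(b)\to C_\cdot(BK_b)$. Inductively, let $Y(b)$ be
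the mapping cylinder of $\partial Y(b)\to C_\cdot(BK_b)$. It is obtained by gluing
$\partial Y(b)\otimes C_\cdot([0,1])$ to $C_\cdot(BK_b)$ at the end $1$. Elements
of sign $-1$ act on $C_\cdot([0,1])$ by the reversal, which fixes both ends. The
end $0$ gives a morphism of $\Gamma_b$-coalgebras $\partial Y(b)\to Y(b)$, which
is injective with free cokernel.

\smallskip

2) We construct a system of algebras $Z$, graded by weight, and morphisms
$\phi:Z(b)\to Y(b)^*$ such that:
\begin{itemize}
\item $Z(b)$ is $R$-free and pure, and $H^\cdot(Z)=P$ as systems;
\item $Z(b)\to\partial Z(b)$ is onto;
\item $\phi$ commutes with isomorphisms of blocks and is the identity on
cohomology;
\item the maps $Z(b_I)\to\bigotimes_{b'}Y(b')^*\to Y(b_I)^*$ form a morphism of
cubes.
\end{itemize}
Assume that this is done for the blocks with fewer roots than $b$. Let
$Q\to P(b)$ be a resolution as in \S\ref{ss:lift}, for the group $\Gamma_b$.

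By \S\ref{ss:cubes}, $\partial Z(b)$ is a homotopy limit of pure algebras. Its
part of weight $w$ thus has no cohomology in degrees less than $w$, and its
cohomology in degree $w$ is the part of degree $w$ of $\partial P(b)$. Hence
$\tau\partial Z(b)\to\partial P(b)$ is a surjective quasi-isomorphism. We lift
$Q\to P(b)\to\partial P(b)$ through it, generator by generator. This gives an
equivariant morphism $Q\to\partial Z(b)$ which preserves weights.

Put $\cB=Y(b)^*$ and $\cM=(\partial Y(b))^*$. Let $f:\cB\to\cM$ be the natural
surjection, and $g$ the composite $Q\to\partial Z(b)\to\cM$. The cohomology of
$\ker f$ is the bimodule $N$ of lemma~\ref{lem:thom}.

We claim that $H^\cdot(g)=H^\cdot(f)$. The composite of $H^\cdot(g)$ with the
connecting map $H^\cdot(\cM)\to N[1]$ takes values in the elements of odd degree
of $N^{\Gamma'}$. By lemma~\ref{lem:thom} (i) these are zero. So $H^\cdot(g)$ takes
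values in the image of $H^\cdot(f)$, which is $P(b)/eP(b)$. By construction both
maps have the same composites with the maps to the $P(b_I)$, $I\ne\Sigma_b$. The
claim follows from lemma~\ref{lem:thom} (ii).

Lemmas~\ref{lem:lift} and~\ref{lem:vanishing} now give $\phi:Q\to\cB$ with
$f\phi=g$, inducing the identity on cohomology. Choose a bigraded free
$R\Gamma_b$-module $V$ which maps onto $\partial Z(b)$. Let $Z(b)$ be obtained from
$Q$ by freely adjoining the contractible complex $V\oplus dV$. Then $Q\to Z(b)$ is
a quasi-isomorphism and $Z(b)$ maps onto $\partial Z(b)$. Since $f$ is onto,
$\phi$ extends to $Z(b)$ compatibly with the maps to $\cM$. This completes the
induction.

\smallskip

3) Take $S=\Theta\sqcup\Sigma$. The group $D\subset\tW$ fixes every vertex. We
obtain quasi-isomorphisms of cubes with $D$-action
$$
C^\cdot(B\hat K_J)\to Y(S_J)^*\leftarrow Z(S_J)\leftarrow\tau Z(S_J)\to
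H^\cdot(B\hat K_J),
$$
which induce the identity on cohomology. Compose them on the left with
$C^\cdot(BK_J^0)\to C^\cdot(B\hat K_J)$, and on the right with the retraction onto
$H^\cdot(BK^0_J)$ given by \eqref{eq:retract}. The result is a morphism
$C^\cdot(BK_J^0)\to H^\cdot(BK_J^0)$ in the localised category which induces the
identity on cohomology. It is therefore an isomorphism. \qed

\section{Proof of theorem~\ref{thm}}\label{sec:proof}

\subsection{Proof of (i)}
The groups $H^i(BK_J^0;\Z[1/\nu])$ are free of finite rank. So
proposition~\ref{prop:formal} remains true over $\kk$, by extension of scalars.
By proposition~\ref{prop:reduction}, $\RHom(L,L)$ is formal. The
quasi-isomorphisms preserve the idempotents given by the $L_\alpha$.

By \S\ref{ss:eq} it remains to see that the $L_\alpha$ generate
$\D^b_{G,c}(X;\kk)$. This category is generated by the extensions by zero of
equivariant local systems on orbits. Such a local system is a direct sum of
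tensor products of an $L_\alpha|_\cO$ with a finitely generated $\kk$-module, and
this module has a finite projective resolution. Finally, the extension by zero of
$L_\alpha|_\cO$ differs from $L_\alpha$ only on smaller orbits. We conclude by
induction on the dimension of the orbits.

\subsection{Proof of (ii)}
One implication is (i). Let $X$ be formal over a field $\kk$ of odd characteristic
$p$, and put $P=H^\cdot(BK^0;\kk)$. We prove that $P$ vanishes in odd degrees. This
implies that $H^\cdot(BK^0;\Z)$ has no $p$-torsion, so that $p$ is not a torsion
prime.

\smallskip

1) Proposition~\ref{prop:reduction} (i) holds over $\kk$. Give
$x^mh\in\Ext^\cdot(L_\alpha,L_\beta)$ the \emph{length}
$2\sum m_v+|\Delta_\beta|-|\Delta_\alpha|$. The length is a non-negative grading of
$\E$, and it is zero only if $m=0$ and $\Delta_\alpha=\Delta_\beta$. We replace
$L_\alpha$ by $L_\alpha[-|\Delta_\alpha|]$, which does not change the category of
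dg-modules. The degree of $x^mh$ becomes its length plus $\deg h$. Thus $\E$ is
non-negatively graded and $\E^0=\prod_\alpha\kk$.

Let $F$ be the derived direct image of the constant sheaf by $G\to G/H\subset X$.
By adjunction $\Ext^\cdot(L_\alpha,F)$ is $\kk$, in degree $0$, if
$\Delta_\alpha=\emptyset$, and is zero otherwise. So the equivalence sends $F$ to a
perfect dg-module whose cohomology $E$ is non-zero, lies in degree $0$, and is
supported on the $\alpha$ with $\Delta_\alpha=\emptyset$.

The $n$-th term of the minimal graded projective resolution of $E$ is generated in
degrees at least $n$. Hence the Eilenberg--Moore resolution of our dg-module lies
in degrees at least $0$. Project it onto its part of degree $0$, and then
$\E^0$-linearly onto the cocycles. This is a quasi-isomorphism to $E$, so $E$ is
perfect. Therefore $\bigoplus_n\operatorname{Tor}_n^\E(E,\E^0)$ has finite
dimension, and the minimal resolution of $E$ is finite.

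\smallskip

2) This resolution is also graded by length. Its part of length $0$ is a finite
projective resolution of $E$ over $\bigoplus_{\chi,\chi'}P^{\chi\chi'}$, where
$\chi,\chi'$ run over the characters of $K/K^0$. This algebra contains $P$, and is
free over $P$ with a basis given by the idempotents of the $\chi$. Hence $\kk$ has
a finite free resolution over $P$. So has every finitely generated graded
$P$-module.

\smallskip

3) The algebra $P$ is finitely generated, hence finite over its even part
$P^{ev}$. Let $I$ be the nilpotent ideal generated by the odd elements. Suppose
that $I\ne0$, and let $\mathfrak q$ be an associated prime of the $P^{ev}$-module
$I$. The ring $P_{\mathfrak q}$ is local, and it has a non-zero element killed by
$\mathfrak q$. Multiplying this element by odd elements as long as it stays
non-zero, we get one which is killed by the maximal ideal. The last map of a finite
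minimal free resolution of positive length over $P_{\mathfrak q}$ thus cannot be
injective. So the non-zero cyclic module $(P/I)_{\mathfrak q}$ is free, and
$I_{\mathfrak q}=0$. This contradicts the choice of $\mathfrak q$.

\subsection{Proof of (iii)}
Here the $L_\alpha$ are the constant sheaves on the orbit closures. Suppose that
$X$ is formal over $\kk$, and let $\cO$ be an orbit with $\tau_\cO\ne1$. Consider
the category generated by the $L_\alpha$ supported in $\overline\cO$, and its
quotient by those supported in $\overline\cO\setminus\cO$. This quotient is
$\D^b_{G,c}(\cO;\kk)$, and the graded endomorphism ring of $\kk_{\overline\cO}$ in
it is $H_G^\cdot(\cO)$.

Through the equivalence, we can compute this ring by Drinfeld's dg-quotient
\cite[Theorem 1.6.2]{Dr04} of a category with zero differential. The dg-quotient
is obtained by freely adjoining a contracting homotopy for each object to be
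killed. Its differential lowers the number of these homotopies by one, so this
number is an additional grading of the cohomology. It follows that
$$
H_G^\cdot(\cO)=P_0\oplus I,
$$
where $P_0$ is the image of $H^\cdot_G(\overline\cO)$ and $I$ is a graded ideal.

Let $y\in H^1_G(\cO)$ be the class of a non-trivial character
$\chi:\tau_\cO\to\{\pm1\}$. The variety $\overline\cO$ is smooth, complete and
rational, hence simply connected, and $G$ is connected. So
$H^1_G(\overline\cO)=0$, which gives $y\in I$ and $y^2\in I$. On the other hand
$y^2$ is the reduction modulo $2$ of the Chern class of the equivariant line bundle
defined by $\chi$. This bundle extends equivariantly to the smooth variety
$\overline\cO$, so $y^2\in P_0$. Hence $y^2=0$. But $D$ maps onto $\tau_\cO$, so it
has a subgroup of order $2$ on which $\chi$ is non-trivial. The restriction of
$y^2$ to this subgroup is not zero, a contradiction.

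Let us also justify the criterion stated in the introduction. Let
$\gamma\in\Sigma$ have odd multiplicity. Choose $\Delta\in\cS$ with
$J(\Delta)=\{\gamma\}$. As $G$ is adjoint, some element of $D$ takes the value $-1$
under $\gamma$. It acts with determinant $-1$ on the Lie algebra of $U_{t_\Delta}$,
so this group is disconnected.

\subsection{Proof of (iv)}
We run the proof of (i) with $R=\Z[1/n]$, replacing $D$ and the $D_b$ by trivial
groups. The inverse of $2$ was used in three places.

First, $U=K\times K$ with $K=PU(n)$, and the $K_J$ are connected. Write
$\lambda_v=(\mu_v,\mu_v^{-1})$. By \eqref{eq:stab}, the map
$(z,k)\mapsto(\prod\mu_v(z_v)\,k,\,k)$ is an isomorphism from
$U(1)^{\Delta(t)}\times K_{J(t)}$ onto $U_t$. We use it instead of $\rho_t$. All
$\tau_\cO$ are trivial and the sheaf $F_-$ does not occur. So
proposition~\ref{prop:reduction} holds over any $\kk$.

Secondly, $\hat K_\Sigma=U(n)$, and \eqref{eq:retract} holds because $n$ is
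invertible. We take for $\tW$ the group of permutation matrices. The blocks are
the intervals of $\{1,\dots,n\}$, the $K_b$ are unitary groups, and $K_S$ is the
direct product of the $K_b$. The centralisers in \eqref{eq:KDb} are connected, so
$N=Pu$. If $\fp_b\ne0$ it has a zero weight. Hence lemma~\ref{lem:thom} holds. As
$Pu$ is torsion-free, it still has no non-zero $\iota$-invariant element of odd
degree.

Thirdly, $\Gamma_b=\{1,\iota\}$. In \eqref{eq:E2} the $R$-module $\Der^q(Pu)^t$ is
free. If it is non-zero, then $t\equiv d\pmod 2$, and $\iota$ acts on it by
$(-1)^{q-1+d}=(-1)^{i-1}$. The group $\Z/2\Z$ has no odd cohomology with values in
the trivial module $R$, and no even cohomology with values in the sign module. So
lemma~\ref{lem:vanishing} holds, and the rest of the proof is unchanged. \qed

\end{document}
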